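# Sharp regularity criteria for the superdegenerate Dirichlet problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a sum of squares of vector fields plus a drift and a potential, and allow Hörmander's condition to fail, to any order, on a closed set. We prove that $L$ is hypoelliptic up to a non-characteristic boundary if its diffusion is unlikely to travel through the region where the brackets are nearly degenerate. This condition is also necessary in the plane and for diagonal operators of Grushin type, but not for all operators. Smooth solvability of the Dirichlet problem requires no bound on the degeneracy. It suffices that the degenerate set does not trap the diffusion, and this is the optimal hypothesis on that set.

**Critères optimaux de régularité pour le problème de Dirichlet superdégénéré**

**Résumé.** Nous donnons des critères probabilistes de régularité locale et globale jusqu'au bord pour des opérateurs infiniment dégénérés, ainsi que des réciproques.

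### Version française abrégée

Soit $L=\sum X_i^2+X_0+c$, les champs étant sans zéro commun et le bord non caractéristique. Supposons que la diffusion, relevée au fibré en cosphères, ne parcoure une distance fixée dans la région où les crochets sont $\epsilon$-dégénérés qu'avec une probabilité $O(\epsilon)$. Alors $L$ est hypoelliptique jusqu'au bord (théorème 1). Pour la régularité globale, il suffit que la probabilité de rester dans l'ensemble dégénéré décroisse en temps plus vite que toute exponentielle (théorèmes 2 et 3). Les théorèmes 4 et 5 sont des réciproques. Le théorème 6 montre que le critère local n'est pas toujours nécessaire.

---

Let $D\subset\mathbf R^d$, $d\ge2$, be a bounded smooth domain. Let $X_0,\dots,X_n$ be real vector fields and $c$ a real function, all smooth and, without loss of generality, compactly supported in $\mathbf R^d$. Put
$$L=L_0+c,\qquad L_0=\sum_{i=1}^nX_i^2+X_0 .$$
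We study the problem
$$Lu=f\ \text{ in }D,\qquad \gamma_0u=g\ \text{ on }\partial D.\tag{1}$$
A hypersurface is *non-characteristic* at a point if one of $X_1,\dots,X_n$ is transversal to it there. A *weak solution* is the restriction to $D$ of a distribution on $\mathbf R^d$ which satisfies (1). Its trace $\gamma_0u$ is defined near non-characteristic points, as recalled below.

Let $X^{(k)}$ be the matrix whose columns are $X_0,\dots,X_n$ and their brackets up to order $k$. On $\mathbf S=\mathbf R^d\times S^{d-1}$ set
$$\lambda^{(k)}(x,\theta)=|X^{(k)}(x)^t\theta|^2,\qquad \lambda^{(k)}(x)=\min_\theta\lambda^{(k)}(x,\theta).$$
Let $K\subset\bar D$ be the closed set where Hörmander's condition fails, that is, where all the $\lambda^{(k)}(x)$ vanish.

Bell and Mohammed [3], building on [2], treated the case where $K\cup\partial D$ lies in a non-characteristic $C^2$ hypersurface $S$. They obtained smoothness in (1) when $S$ is *subcritical*: locally $\lambda^{(k)}(x)\ge\exp\{-\rho(x,S)^p\}$ for some $p\in(-1,0)$, where $\rho$ is Euclidean distance. We replace both the hypersurface and the rate by conditions on the diffusion with generator $L_0$,
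$$d\xi=X_0(\xi)\,dt+\sqrt2\sum_{i=1}^nX_i(\xi)\circ dB_i .\tag{2}$$
For a vector field $Y$, the Hamilton field of $\langle Y(x),\eta\rangle$ acts on functions homogeneous of degree $0$ in $\eta$, and so defines a vector field $H_Y$ on $\mathbf S$. Replacing $X_i$ by $H_{X_i}$ in (2) gives a lift $\zeta=(\xi,\theta)$ of $\xi$. Let $\tau_r$ be the first time that $|\xi(t)-\xi(0)|=r$.

**Definition.**

(i) For a closed subset $F$ of $\mathbf R^d$ (or $\mathbf S$), let $p_r(F)$ be the supremum, over starting points, of the probability that $\tau_r<\infty$ and $\xi$ (or $\zeta$) stays in $F$ during $[0,\tau_r]$. An increasing family $(F_\epsilon)$ is *impassable* if $p_r(F_\epsilon)=O(\epsilon)$ as $\epsilon\to0$, for each $r>0$.

(ii) $L$ satisfies *condition* (C) at $x_0\in\bar D$ if, for some $k$ and some compact neighborhood $U$ of $x_0$ in $\bar D$, the sets
$$\Sigma_\epsilon=\{(x,\theta):x\in U,\ \lambda^{(k)}(x,\theta)\le\epsilon\}$$
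are impassable.

(iii) A closed set $F\subset\bar D$ is *non-trapping* if, for every $M$,
$$\sup_xP_x\big(\xi(s)\in F\text{ for }0\le s\le t\big)=O(e^{-Mt})\qquad(t\to\infty).$$

The strong Markov property gives $p_{jr}\le p_r^{\,j}$. Hence (i) is unchanged if $O(\epsilon)$ is replaced by $O(\epsilon^\alpha)$ or $O(\epsilon^\infty)$, or if $F_\epsilon$ is replaced by $F_{C\epsilon^\alpha}$, where $\alpha>0$ is fixed.

Call $x_0\in\bar D$ *ordinary* if $X_0,\dots,X_n$ do not all vanish there and, in case $x_0\in\partial D$, the boundary is non-characteristic there. Call $L$ *regular at* $x_0$ if every weak solution near $x_0$, with data smooth near $x_0$, is smooth near $x_0$ in $\bar D$.

**Theorem 1.** *If* (C) *holds at an ordinary point $x_0$, then $L$ is regular at $x_0$.*

**Corollary.** *Let $x_0$ be ordinary, and let $S$ be a $C^2$ hypersurface through $x_0$ which is non-characteristic there. Suppose that for some $k$*
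$$\rho(x,S)\log\lambda^{(k)}(x)\to0\quad\text{as }\rho(x,S)\to0,$$
*for $x\in\bar D\setminus S$ near $x_0$. Then $L$ is regular at $x_0$. No negative limit can be allowed in place of $0$.*

For the global problem no rate is needed.

**Theorem 2.** *Suppose that $\partial D$ is non-characteristic and $K$ is non-trapping. Then every weak solution of* (1) *with $f\in C^\infty(\bar D)$ and $g\in C^\infty(\partial D)$ belongs to $C^\infty(\bar D)$.*

**Theorem 3.** *Suppose also that $c\le0$ on $\bar D$. Then* (1) *has a smooth solution for all smooth data if and only if*

(A) *from each point of $\bar D$, the diffusion reaches $\partial D\cup\{c<0\}$ with positive probability.*

*The solution is then unique.*

By the occupation time formula, $\xi$ spends zero time in the non-characteristic part of a $C^2$ hypersurface. So $K$ is non-trapping whenever it is covered by countably many such pieces. Also, hypothesis (b) of [3], that $\sum_{i\ge1}\langle X_i,e_k\rangle^2>0$ on $\bar D$, implies (A), by Dynkin's formula for $e^{Cx_k}$. Thus both theorems of [3] hold with subcriticality deleted.

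The next two results are converses. Write $\mathbf T=\mathbf R/2\pi\mathbf Z$. By rotation, $D\times\mathbf T^m$ is diffeomorphic to a bounded smooth Euclidean domain.

**Theorem 4.** *In each of the following cases, $L$ is regular at every point if and only if* (C) *holds at every point.*

(i) *$d=2$ and all points of $\bar D$ are ordinary. Both properties are then equivalent to the absence of a smooth arc in $D$ to which all of $X_0,\dots,X_n$ are tangent.*

(ii) *$L=A+\sum_{j=1}^mb_j(x)^2\partial_{y_j}^2$ on $D\times\mathbf T^m$. Here the $b_j$ are arbitrary smooth real functions, and $A=\sum X_i^2+X_0+c$ satisfies Hörmander's condition on $\bar D$, with $\partial D$ non-characteristic. Both properties are then equivalent to the impassability, for each $j$, of the sets $\{x\in\bar D:|b_j(x)|\le\epsilon\}\times\mathbf T^m$.*

**Theorem 5.** *Suppose that $\partial D$ is non-characteristic, $c\le0$, and* (A) *holds. Let $F$ be any closed set with $K\subset F\subset\bar D$, and let $b\in C^\infty(\bar D)$ have zero set $F$. The Dirichlet problem on $D\times\mathbf T$ for*
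$$\tilde L=L+b(x)^2\partial_y^2+\sin y\,\partial_y$$
*has a smooth solution for all smooth data if and only if $F$ is non-trapping.*

It is natural to ask whether (C) is necessary for every operator. It is not.

**Theorem 6.** *There is a hypoelliptic sum of squares on $\mathbf R^5$, with all points ordinary, for which* (C) *fails at the origin.*

Under Hörmander's condition, boundary regularity was proved by Derridj [9] and Cattiaux [4]. Interior results for infinite degeneracy are due to Fediĭ [10], Kusuoka and Stroock [19], Morimoto [20], Hoshiro [12], Kohn [14], Christ [6], and Korobenko and Sawyer [17]. The closest general criteria are Morimoto's superlogarithmic estimate and Christ's refinement of it, and Morimoto and Xu [22] use logarithmic estimates at the boundary. These are estimates for the quadratic form of $L$, so they do not exploit brackets with $X_0$. In the interior, when the drift plays no role, the rate in the Corollary goes back to [19], [20] and [6]. For diagonal operators, the necessity results in [6] and [17] assume monotone coefficients; see [21] for non-monotone model cases. Theorem 4(ii) places no condition on the shape or the zeros of the $b_j$.

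Global regularity without a rate was found, away from boundaries, by Oleinik and Radkevich [23] for a non-characteristic hypersurface, and was extended by Amano [1]. For symmetric operators it also follows from a compactness estimate (Kohn and Nirenberg [15]), for which Dall'Ara [8] gives geometric conditions. Global irregularity is discussed by Christ [5]. What Theorems 2 and 5 add is an exact condition on the degenerate set, valid with a drift and up to the boundary.

The proofs do not use the Malliavin calculus. We use the pseudodifferential calculus of [11, Chapter 18]. We also use the standard facts [18] that, for smooth coefficients with bounded derivatives, the derivatives of a stochastic flow have moments $O(e^{Ct})$, and the Feynman–Kac formula gives smooth solutions of Kolmogorov's equations.

### Proof of Theorem 1

We may assume $g=0$. There is a smooth $\varphi$ with $L_0\varphi\ge1$ near $x_0$. Indeed, take a multiple of $\langle x-x_0,X_i(x_0)\rangle^2$ if $X_i(x_0)\ne0$ for some $i\ge1$, and a multiple of $\langle x,X_0(x_0)\rangle$ otherwise. By Dynkin's formula, for small $r$ and starting points near $x_0$,
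$$E\tau_r\le Cr.\tag{3}$$

**Normal form.** If $x_0\in D$, put $\Omega=\mathbf R^d$, $a=1$ and $Y_j=X_j$.

If $x_0\in\partial D$, we use a variant of the reduction in [3]. Let $\varrho$ be a defining function and $a=\sum_{i\ge1}(X_i\varrho)^2$. Choose a smooth orthogonal matrix $(O_{ji})$ with first row $a^{-1/2}(X_i\varrho)_i$, and put $Y_j=a^{-1/2}\sum_iO_{ji}X_i$. Then $Y_1\varrho=1$ and $Y_j\varrho=0$ for $j\ge2$. Take coordinates in which $x_1=\varrho$ and $Y_1=\partial_1$, and put $\Omega=\{x_1>0\}$. Compose all coefficients with a map of $\mathbf R^d$ into a small ball which is the identity near $x_0$ and constant near infinity. These relations then hold everywhere. None of these changes affects (C).

In both cases
$$P:=a^{-1}L=\sum_{j=1}^nY_j^2+Y_0+\beta Y_1+c/a,$$
where $Y_0-a^{-1}X_0$ is a combination of $Y_1,\dots,Y_n$. In the boundary case we choose $\beta$ so that $Y_0$, like $Y_2,\dots,Y_n$, has no $\partial_1$ component.

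Let $\Psi^m$ denote the operators with symbols in $S^m_{1,0}$. They act in all variables in the interior case, and in $x_2,\dots,x_d$ in the boundary case, with $x_1$ as a smooth parameter. Let $\Lambda\in\Psi^1$ have symbol $\langle\eta\rangle$, and let $\mathcal H^s$ be the space with norm $\|v\|_s=\|\Lambda^sv\|_{L^2(\Omega)}$. For $\Phi\in C_b^\infty(\mathbf S)$, let $\operatorname{Op}\Phi\in\Psi^0$ have symbol $\Phi(x,\eta/|\eta|)$ for $|\eta|\ge1$, with $\eta_1=0$ in the boundary case.

We use partial hypoellipticity [11, Theorem B.2.9] in the following form. If $u$ is extendible and $Pu$ is smooth, then locally $u\in\mathcal H^s$ for some $s$; and $u\in\mathcal H^s_{loc}$ implies $\partial_1^ju\in\mathcal H^{s-j}_{loc}$ for all $j$. In particular $\gamma_0u$ is defined.

Fix a small ball $U$ about $x_0$ on which (3) and (C) apply and the data are smooth. It suffices to prove that
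$$u\in\mathcal H^s_{loc}(U)\ \Longrightarrow\ u\in\mathcal H^{s+\delta_0}_{loc}(U),\tag{4}$$
with $\delta_0>0$ independent of $s$.

Let $\mathcal I$ be the ideal of $C_b^\infty(\mathbf S)$ generated by the functions $\langle Z(x),\theta\rangle$, where $Z$ runs over the $X_i$ and all their brackets. The $Y_j$ generate the same ideal. It is stable under the $H_{X_i}$ and $H_{Y_j}$, because $H_Y\langle Z,\eta\rangle=\langle[Y,Z],\eta\rangle$. Write $\equiv$ for equality of differential operators modulo those with coefficients in $\mathcal I$. Then $H_{\varphi Y_j}\equiv\varphi H_{Y_j}$ for smooth functions $\varphi(x)$.

Put $H_j=H_{Y_j}$, except that in the boundary case we remove the $\partial/\partial\eta_1$ component. That component is $-\langle[Y_1,Y_j],\eta\rangle$, so $H_j\equiv H_{Y_j}$. In both cases
$$[Y_j,\operatorname{Op}\Phi]=\operatorname{Op}(H_j\Phi)\mod\Psi^{-1}.$$

Let $\mathcal L^*$ be the adjoint, for $dx\,d\theta$, of the generator of $\zeta$. It equals $\sum H_{X_i}^2-H_{X_0}$ plus a combination of $1,H_{X_1},\dots,H_{X_n}$. Hence there are real $\beta_j,\gamma\in C_b^\infty(\mathbf S)$ with
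$$\mathcal L^*\equiv\mathcal M\circ a,\qquad \mathcal M=\sum_{j=1}^n(H_j+\beta_j)^2-H_0+\gamma.\tag{5}$$

For $v\in H^2\cap H^1_0(\Omega)$, integration by parts gives
$$\sum_{j\ge1}\|Y_jv\|^2\le C\big(|(Pv,v)|+\|v\|^2\big).\tag{6}$$
Call a family $v=v_h$, $0<h\le1$, in this space *admissible* if
$$\|v\|+\sum_{j\ge1}\|Y_jv\|+\|Pv\|=O(1),\qquad\|v\|_{-1}=O(h).$$
Operators $A\in\Psi^0$ preserve admissibility, since $[P,A]=\sum_{j\ge1} A_jY_j+A_0$ with $A_j\in\Psi^0$. The first lemma is Kohn's bracket argument [13], adapted to this setting.

**Lemma 1.** *For each $\iota\in\mathcal I$ there is $\delta>0$ such that $\|(\operatorname{Op}\iota)v\|=O(h^\delta)$ for every admissible family $v$.*

*Proof.* Let $\mathcal J$ be the set of operators in $\Psi^0$ with this property. It is a two-sided ideal containing $\Psi^{-1}$. It is closed under adjoints, since $[A,A^*]\in\Psi^{-1}$.

If $v,w$ are admissible and $\|w\|=O(h^\delta)$, then
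$$(Y_jv,w)=O(h^{\delta/2}),\qquad 0\le j\le n.\tag{7}$$
For $j\ge1$ this is clear. For $j=0$, substitute $Y_0=P-\sum Y_i^2-\beta Y_1-c/a$, integrate by parts once, and use $\|Y_iw\|=O(h^{\delta/2})$, which follows from (6).

Exclude for a moment $Y_1$ in the boundary case. Then $A=\Lambda^{-1}Y_j$ lies in $\mathcal J$, by (7) and $\|Av\|^2=(Y_jv,\Lambda^{-1}Av)$.

Next let $A\in\mathcal J$ and $B=[Y_j,A]$, for any $j$. Then
$$\|Bv\|^2=-(Av,Y_jBv)-(Y_jv,A^*Bv)+O(\|Av\|),$$
so $B\in\mathcal J$ by (7). By induction, $\Lambda^{-1}Z\in\mathcal J$ for every bracket $Z$ of the $Y_j$. In the boundary case all proper brackets are tangential, and the remaining generator $\langle Y_1,\theta\rangle=\theta_1$ contributes nothing to $\operatorname{Op}\iota$. ∎

**A weight.** Write $\lambda=\lambda^{(k)}(x,\theta)$. Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,\frac14]$ and $\psi=1$ on $[\frac12,\infty)$. Put
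$$V=\epsilon^{-6}\big[\psi(\lambda/\epsilon)+\psi(-x_1/\epsilon^2)\big],$$
omitting the second term in the interior case.

Fix a real $\chi\in C_c^\infty(U)$, a number $r>0$ with $4r<\operatorname{dist}(\operatorname{supp}\chi,\partial U)$, and $M\ge1$. A family $\Phi_\epsilon$ is *moderate* if $\|\Phi_\epsilon\|_{C^j}=O(\epsilon^{-N_j})$ for all $j$, with exponents $N_j$ independent of $\chi,r,M$. It is *negligible* on a set if all its derivatives are $O(\epsilon^\infty)$ there.

**Lemma 2.** *There is a moderate family $W\ge0$ on $\mathbf S$, negligible where $\operatorname{dist}(x,\operatorname{supp}\chi)\ge2r$, such that*
$$\chi^2=-\mathcal L^*W-MW+VW+\text{(a negligible family)}.\tag{8}$$

*Proof.* For starting points with $B(x,r')\subset U$, put
$$q_{r'}=E\Big[\exp\Big(-\int_0^{\tau_{r'}}V(\zeta)\,dt\Big);\ \tau_{r'}<\infty\Big].$$
We first show that $q_{r'}=O(\epsilon)$ uniformly, for each fixed $r'$. By (C), outside an event of probability $O(\epsilon)$, a path with $\tau_{r'}<\infty$ reaches $\{\lambda\ge\epsilon\}$ or, in the boundary case, $\{x_1\le0\}$ by time $\tau_{r'/2}$.

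From a point with $-\epsilon^2<x_1\le0$, run until $x_1$ leaves $(-\epsilon^2,\epsilon)$. Itô's formula for $x_1^2$ shows that this takes expected time $O(\epsilon^2)$. Optional stopping for $x_1$ then shows that the exit is at $\epsilon$ with probability $O(\epsilon)$. The expected maximal displacement of $\xi$ during this time is $O(\epsilon)$.

From a point with $\lambda\ge\epsilon$ or $x_1\le-\epsilon^2$, Doob's inequality shows that $\zeta$ moves less than $\epsilon^2/2$ in time $\epsilon^5$, except with probability $O(\epsilon)$. During that time $V\ge\epsilon^{-6}$, so $\int V\ge1/\epsilon$.

These facts prove $q_{r'}=O(\epsilon)$. Applying this with $r'/j$ and using the strong Markov property, we obtain
$$q_{r'}=O(\epsilon^\infty).\tag{9}$$

Let $\kappa>0$. For starting points within $r$ of $\operatorname{supp}\chi$, (3) gives
$$E\exp\Big(-\int_0^1V\Big)\le q_{r'}+Cr'\le\kappa,$$
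if first $r'$ and then $\epsilon$ are small. Put $T=M^{-1}\log(1/\epsilon)$. For starting points over $\operatorname{supp}\chi$, the Markov property gives $E\exp(-\int_0^TV)\le q_r+\kappa^{\lfloor T\rfloor}$. Since $\kappa$ is arbitrary,
$$E\exp\Big(-\int_0^TV\Big)=O(\epsilon^\infty).\tag{10}$$

Let $\omega_t\ge0$ solve $\partial_t\omega=(\mathcal L^*-V)\omega$ with $\omega_0=\chi^2$. It is the density of the process started from $\chi^2dx\,d\theta$ and killed at rate $V$. Differentiating the Feynman–Kac formula for $\mathcal L^*-V$ gives $\|\omega_t\|_{C^j}\le Ce^{C_jt}\epsilon^{-N_j}$. As $T\le\log(1/\epsilon)$ and $e^{MT}=1/\epsilon$, the family
$$W=\int_0^Te^{Mt}\omega_t\,dt$$
is moderate. It satisfies (8), with last term $e^{MT}\omega_T$.

By (10), this term is $O(\epsilon^\infty)$ in $L^1$. By (9), so is $W$ on $\{\operatorname{dist}(x,\operatorname{supp}\chi)\ge r\}$. Interpolation between $L^1$ and the $C^j$ norms gives the two negligibility statements. ∎

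**Frequency localization.** Assume $u\in\mathcal H^s_{loc}(U)$. Put
$$S_h=\Lambda^s(1+h\Lambda)^{-3},\qquad T_h=h\Lambda S_h .$$
The symbols $t$ of these operators and their inverses satisfy $|\partial^\alpha t|\le C_\alpha t\langle\eta\rangle^{-|\alpha|}$ and are temperate weights, uniformly in $h$. Therefore, for $T'=S_h$ or $T_h$, the operators $T'Y_jT'^{-1}-Y_j$ are bounded in $\Psi^0$, and
$$T'PT'^{-1}=P+\sum_{j\ge1}A_jY_j+A_0\tag{11}$$
with the $A_j$ bounded in $\Psi^0$. For $\chi_1\in C_c^\infty(U)$, partial hypoellipticity gives $T'\chi_1u\in H^2\cap H^1_0(\Omega)$.

Write $[P,\chi_1]u$ as a sum of terms $Y_j(\chi'u)$, $j\ge1$, and $\chi'u$, with $\chi'\in C_c^\infty(U)$. Then (6), (11) and one integration by parts bound $\|Y_jS_h\chi_1u\|$ uniformly in $h$. Hence $Y_ju\in\mathcal H^s_{loc}(U)$ for $j\ge1$, and $P(\chi_1u)\in\mathcal H^s$.

Choose $\chi_1=1$ within $3r$ of $\operatorname{supp}\chi$, and set
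$$v=T_h\chi_1u,\qquad F=T_hP(\chi_1u).$$
Then $Pv+\sum A_jY_jv+A_0v=F$. It follows that $v$ is admissible, $\|F\|=O(1)$ and $\|F\|_{-1}=O(h)$.

Let $\chi_2=1$ within $2r$ of $\operatorname{supp}\chi$, with support in the interior of $\{\chi_1=1\}$. Since $f$ is smooth and $h^{-1}T_h$ is bounded in $\Psi^{s+1}$, pseudolocality gives $\|\chi_2F\|=O(h)$.

**The energy inequality.** Put $\mu(\Phi)=\operatorname{Re}((\operatorname{Op}\Phi)v,v)$. We write $\mathcal R$ for any quantity that is $O(\epsilon^2+h^\delta\epsilon^{-N})$, where $\delta>0$ and $N$ are independent of $s,\chi,r,M$. The implied constants may depend on these.

Remainders in $\Psi^{-1}$ arising from moderate symbols contribute $\mathcal R$. This is because $\|v\|_{-1}=O(h)$, and because the operator bounds involve a number of derivatives depending only on $d$. By Lemma 1, $\mu(\iota\Phi)=\mathcal R$ for fixed $\iota\in\mathcal I$ and moderate $\Phi$. Over $\bar\Omega$, the function $V$ is $\lambda$ times a moderate function, and $\lambda\in\mathcal I$. So $\mu(VW)=\mathcal R$.

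Put $w=(aW+\epsilon^2)^{1/2}$, which is moderate, and $Q=\operatorname{Op}w$. By (5) and (8),
$$\|\chi v\|^2=-\mu(\mathcal Mw^2)-M\|a^{-1/2}Qv\|^2+\mathcal R.\tag{12}$$

Define $\tilde Y_0=Y_0$, and $\tilde Y_j=Y_j+\frac12\operatorname{Op}(\operatorname{div}Y_j-\beta_j)$ for $j\ge1$. For self-adjoint $G\in\Psi^0$ with principal symbol $\Phi$, put $\mathcal D_jG=\tilde Y_j^*G+G\tilde Y_j$. This is again a self-adjoint element of $\Psi^0$. Its principal symbol is $-(H_j+\beta_j)\Phi$ for $j\ge1$, and $-(H_0+\operatorname{div}Y_0)\Phi$ for $j=0$.

Take $G=Q^*Q$. Since $v$ has zero trace,
$$\Big(\Big[\sum_{j\ge1}\mathcal D_j^2G+\mathcal D_0G\Big]v,v\Big)=2\sum_{j\ge1}\|Q\tilde Y_jv\|^2+2\operatorname{Re}\Big(Q\Big[\sum_{j\ge1}\tilde Y_j^2+Y_0\Big]v,\,Qv\Big).$$
The left side is $\mu(\mathcal Mw^2)+O(\|Qv\|^2)+\mathcal R$. On the right,
$$\Big[\sum\tilde Y_j^2+Y_0\Big]v=F+\sum A_j'\tilde Y_jv+A_0'v,$$
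with the $A'_j$ bounded in $\Psi^0$. Commuting $Q$ past $A_j'$ costs $\mathcal R$, since $[Q,A_j']^*Q\in\Psi^{-1}$ can be made to act on $v$. By Cauchy–Schwarz,
$$-\mu(\mathcal Mw^2)\le C_s\|Qv\|^2+\|QF\|^2+\mathcal R,\tag{13}$$
where $C_s$ does not depend on $M$, $\epsilon$ or $h$.

By Lemma 2, $(1-\chi_2)w=O(\epsilon)$ in every $C^j$. Hence
$$QF=(1-\chi_2)QF+Q\chi_2F+[\chi_2,Q]F$$
has norm $O(\epsilon+h\epsilon^{-N})$.

Now fix $M\ge\max(1,C_s\sup a)$. Then (12) and (13) give $\|\chi v\|^2=O(\epsilon^2+h^\delta\epsilon^{-N})$. Take $\epsilon=h^{\delta_1}$ with $\delta_1=\min(1,\delta/(N+2))$. Since $\|[\chi,T_h]\chi_1u\|=O(h)$, we get $\|T_h\chi u\|=O(h^{\delta_1})$.

The symbol of $T_h$ is comparable to $\langle\eta\rangle^s$ where $\langle\eta\rangle\sim1/h$. Summing over dyadic $h$ gives $\chi u\in\mathcal H^{s+\delta_1/2}$. This proves (4). ∎

### Proof of the Corollary

Near $x_0$, the sets $\Sigma_\epsilon$ lie over slabs $\{\rho(\cdot,S)\le\ell\}$ with $\ell=o(1/\log(1/\epsilon))$. Itô's formula for the square of a defining function of $S$ shows that $\xi$ leaves such a slab in expected time $O(\ell^2)$. Its expected maximal displacement until then is $O(\ell)$. Thus $p_{C\ell}(\Sigma_\epsilon)\le e^{-1}$ for a fixed $C$, and
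$$p_r(\Sigma_\epsilon)\le e^{-\lfloor r/(C\ell)\rfloor}=O(\epsilon^\infty).$$
So (C) holds.

For sharpness, take $L=\partial_1^2+\partial_2^2+e^{-2\kappa/|x_1|}\partial_y^2$ with $\kappa>0$. Take a domain in $\{x_1>0\}$ whose boundary contains a segment of $\{x_1=0\}$. Here $\rho\log\lambda^{(0)}\to-2\kappa$.

Let $t=\log(1/\epsilon)$. From the middle of $[0,\kappa/t]$, the first coordinate stays in that interval until time $1/t$ with probability at least $e^{-Ct}$. Independently, the second coordinate moves by $r$ in that time with probability at least $e^{-Ct}$. So the sets $\{e^{-\kappa/x_1}\le\epsilon\}$ are not impassable. By Theorem 4(ii), regularity fails at some point of $\{x_1=0\}$. ∎

### Proof of Theorem 2

We add a potential, supported off $K$, which acts like a large negative zero-order term. We then use elliptic regularization, as in [16] and [23].

**Lemma 3.** *For each $M>0$ there are a smooth $V\ge0$ vanishing near $K$, and positive $\phi,W\in C^\infty(\bar D)$, such that*
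$$(L_0-V)\phi\le-M\phi,\qquad(L_0^*-V)W\le-MW .$$

*Proof.* Let $g_0\ge0$ be smooth, with zero set $K$ and equal to $1$ near infinity, and put $V_m=m\psi(mg_0)$. The continuous functions $E_x\exp(-\int_0^tV_m)$ are constant near infinity. As $m\to\infty$ they decrease to the probability of staying in $K$ until time $t$. By compactness, their suprema converge to the supremum of the limit.

Hence, given $M'$, the semigroup property shows that for some $V=V_m$
$$\phi_t(x):=E_x\exp\Big(-\int_0^tV\Big)\le Ce^{-M't}\quad\text{for all }x,t.$$
Let $\omega_t$ solve $\partial_t\omega=(L_0^*-V)\omega$, where $0\le\omega_0\in C_c^\infty$ and $\omega_0=1$ on $\bar D$. By duality, $\|\omega_t\|_{L^1}\le Ce^{-M't}$. The Feynman–Kac formula gives $\|\omega_t\|_{C^1}\le C_Ve^{C_0t}$, with $C_0$ independent of $V$.

For $M'$ large, interpolation now gives $\sup\omega_t+\sup\phi_t=O(e^{-(M+1)t})$. Take $\phi=\int_0^Te^{Mt}\phi_t\,dt$ and $W=\int_0^Te^{Mt}\omega_t\,dt$ with $T$ large. ∎

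**Lemma 4.** *Given $k\ge1$, there is a smooth $V\ge0$, vanishing near $K$, with the following property. For $P=L-V$ and for $P=L^*-V$, the equation $Pu=f$ has a solution $u\in H^k\cap H^1_0(D)$ for each $f\in C^\infty(\bar D)$.*

*Proof.* Let $P_\nu=P+\nu\Delta$, and count the fields $\sqrt\nu\,\partial_l$ among the $X_i$, $i\ge1$. Let $W$ denote the second weight of Lemma 3 if $P=L-V$, and the first if $P=L^*-V$.

Let $v$ be smooth and real, vanishing on $\partial D$. Integrating $WP_\nu(v^2)$ by parts gives, for small $\nu$,
$$2\sum_{i\ge1}\int W(X_iv)^2+(M-C)\int Wv^2\le-2\int Wv\,P_\nu v,\tag{14}$$
where $C$ depends only on $L$. So for $M>C$ the elliptic Dirichlet problem $P_\nu u_\nu=f$ has a unique smooth solution.

Let $Z_1,\dots,Z_q$ generate the vector fields tangent to $\partial D$. Let $\mathcal T^j$ be the $C^\infty(\bar D)$-span of the products $Z^\alpha$ of length at most $j$. Let $\mathcal X$ be the span of $1$ and the $X_i$, $i\ge1$.

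Since $\partial D$ is non-characteristic, every vector field $Y$ lies in $\mathcal T^1+\mathcal X$. Hence $[Y,\mathcal T^j]\subset\mathcal T^j+\mathcal X\mathcal T^{j-1}$. The identity $[X^2,A]=2X[X,A]-[X,[X,A]]$ then gives, for $|\alpha|=j$,
$$[P_\nu,Z^\alpha]\in\mathcal X\mathcal T^j+\mathcal X\mathcal X\mathcal T^{j-1}.$$
The coefficients are bounded uniformly in $\nu$, together with their derivatives, and $V$ contributes only to $\mathcal T^{j-1}$.

Put
$$E_j=\sum_{|\alpha|=j}\int W(Z^\alpha u_\nu)^2,\qquad G_j=\sum_{|\alpha|=j,\ i\ge1}\int W(X_iZ^\alpha u_\nu)^2.$$
Apply (14) to $Z^\alpha u_\nu$, and integrate by parts once in the terms from $\mathcal X\mathcal X\mathcal T^{j-1}$. This yields
$$2G_j+(M-C)E_j\le C_j\big(\sqrt{G_jE_j}+E_j\big)+C'\sqrt{G_j+E_j}\,\Big(1+\sum_{l<j}(G_l+E_l)\Big)^{1/2}.$$
Here $C_j$ is independent of $M,V,W,\nu$, and $C'$ is independent of $\nu$.

Choose $M$ large in terms of $C,C_0,\dots,C_k$. By induction, $E_j+G_j$ is bounded uniformly in $\nu$ for $j\le k$. A weak limit of $u_\nu$ lies in $H^1_0$, solves $Pu=f$, and has $k$ tangential derivatives in $L^2$. By partial hypoellipticity it lies in $H^k(D)$. ∎

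Now let $u$ be a weak solution of (1) with $g=0$. At points off $K$ the sets $\Sigma_\epsilon$ are eventually empty, for suitable $k$ and $U$. So $u$ is smooth off $K$ by Theorem 1.

Take $k$ large compared with the order of $u$, and take $V$ from Lemma 4. Then $f-Vu\in C^\infty(\bar D)$, so there is $u_1\in H^k\cap H^1_0$ with $(L-V)u_1=f-Vu$. For $\varphi\in C_c^\infty(D)$, solve $(L^*-V)v=\varphi$ with $v\in H^k\cap H_0^1$.

Near the boundary, $u-u_1$ and its first two normal derivatives lie in a fixed space $\mathcal H^{-N}$. So for large $k$ Green's formula applies to $u-u_1$ and $v$, by density. Both have zero trace, and therefore
$$\langle u-u_1,\varphi\rangle=\langle(L-V)(u-u_1),v\rangle=0.$$
Thus $u\in H^k(D)$ for all large $k$. ∎

### Proof of Theorem 3

Let $\tau$ be the exit time of $\xi$ from $\bar D$. We need the following standard fact (cf. [24]).

**Lemma 5.** *Let $\partial D$ be non-characteristic, and suppose that $L\phi<0$ on $\bar D$ for some positive $\phi\in C^\infty(\bar D)$. For smooth $f$, the function*
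$$u(x)=E_x\int_0^\tau\exp\Big(\int_0^tc(\xi(s))\,ds\Big)f(\xi(t))\,dt\tag{15}$$
*is continuous on $\bar D$ and is a weak solution of $Lu=-f$, $\gamma_0u=0$. Any $C^2(\bar D)$ solution equals $u$.*

*Proof.* There is $\kappa>0$ with $(L+\nu\Delta)\phi\le-\kappa\phi$ for all small $\nu\ge0$. For the corresponding diffusions, Itô's formula gives $E[\exp(\int_0^tc);\,t<\tau]\le Ce^{-\kappa t}$. This proves the convergence of (15), and the last assertion.

The process $\xi$ leaves $\bar D$ as soon as it touches $\partial D$. So $\tau$ is continuous in probability in $(x,\nu)$ at $\nu=0$. Hence $u$ is continuous, vanishes on $\partial D$, and is the bounded pointwise limit of the solutions of the elliptic problems with $\nu>0$. ∎

Assume (A). Choose a bounded smooth $c_1\le0$ on $\mathbf R^d$, with bounded derivatives, such that $c_1\ge c$ on $\bar D$, and $c_1<0$ both where $c<0$ and off $\bar D$. The functions $\phi_t(x)=E_x\exp(\int_0^tc_1)$ are smooth and decrease with $t$. By (A) and compactness, $\phi_T<1$ on $\bar D$ for some $T$.

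Then $\phi=\int_0^T\phi_t\,dt$ satisfies $L\phi\le\phi_T-1<0$ on $\bar D$. After subtracting an extension of $g$, Lemma 5 and Theorem 2 give existence, smoothness and uniqueness.

If (A) fails, then from some $x$ the diffusion stays forever in $D\cap\{c=0\}$. A smooth solution of $Lu=1$ would satisfy $E_xu(\xi(t))=u(x)+t$ for all $t$, which is impossible. ∎

### Proof of Theorem 4

In view of Theorem 1, it suffices in each case to show that the stated geometric property implies (C), and that regularity implies the geometric property.

**(i)** Suppose there is no tangent arc in $D$. Then there is none in $\bar D$, because $\partial D$ is non-characteristic. Near a given point, choose coordinates in which one of $X_0,\dots,X_n$ is $\partial_1$, and write $X_i=\alpha_i\partial_1+a_i\partial_2$. Take $k$ large enough to include first brackets.

On $\Sigma_\epsilon$ we have $|\theta_1|\le\sqrt\epsilon$, and hence $|a_i|+|\partial_1a_i|=O(\sqrt\epsilon)$ for all $i$. So all Itô coefficients of the second coordinate of $\xi$ are $O(\sqrt\epsilon)$ there. By (3), for fixed $\kappa>0$, that coordinate moves by $\kappa$ before time $\tau_r$, while $\zeta$ remains in $\Sigma_\epsilon$, with probability $O(\sqrt\epsilon)$.

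The set $\{a_0=\dots=a_n=0\}\cap U$ contains no horizontal segment. By compactness there is $\kappa>0$ such that, for small $\epsilon$, every path in the projection of $\Sigma_\epsilon$ which travels distance $r$ moves vertically by at least $\kappa$. So $p_r(\Sigma_\epsilon)=O(\sqrt\epsilon)$ for all small $r$, and (C) holds.

Conversely, suppose all the fields are tangent to an arc of $\{x_2=0\}$. Then
$$L\big(\varphi(x_1)\delta(x_2)\big)=(L'\varphi)(x_1)\,\delta(x_2)$$
for an ordinary differential operator $L'$. Since the fields have no common zero, $L'$ is nonsingular of order one or two on some subarc. A nonzero solution of $L'\varphi=0$ there shows that $L$ is not regular.

**(ii)** Suppose the sets $\{|b_j|\le\epsilon\}$ are impassable for each $j$. Let $(\eta,\eta')$ be the covector dual to $(x,y)$. The part $\eta'$ is constant along the lifted motion.

For large $k$, Hörmander's condition for $A$ shows that on $\Sigma_\epsilon$
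$$|\eta|\le C\sqrt\epsilon\,|\eta'|,\qquad\sum_j b_j^2\eta_j'^2\le C\epsilon|\eta'|^2.$$
Choose $j$ maximizing $|\eta'_j|$. Then a path of $\zeta$ in $\Sigma_\epsilon$ projects into $\{|b_j|\le C\sqrt\epsilon\}$, with this one $j$. So (C) holds.

Conversely, suppose impassability fails for $b=b_j$. We build a singular solution by a lacunary series, as in the model cases of [19] and [20]. Write $y=y_j$, let $x'$ denote all the other variables, and write $L=A'+b^2\partial_y^2$.

For some small $r$ there are $\epsilon_l\le2^{-l}$ and starting points with $x_l'\to x'_*$ from which the diffusion travels distance $r$ inside $\{|b|\le\epsilon_l\}$ with probability at least $\epsilon_l$. Each of the following events has probability $O(\epsilon_l^2)$.

- The coordinate $y$ moves by $r/2$ before $\tau_r$, while $|b|\le\epsilon_l$. This follows from (3) and Doob's inequality.
- $\tau_r>2\log(1/\epsilon_l)$. Indeed, (3) and the Markov property give $P(\tau_r>t)\le e^{1-t}$ for small $r$.
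- The $x'$-process moves by $r/8$ within time $\epsilon_l$ after first reaching distance $3r/8$. This follows from the fourth moment bound for its increments.

Hence, with probability at least $\epsilon_l/2$, the $x'$-process spends time $\epsilon_l$ at distance at least $r/4$ from $x_l'$. It does so before time $2\log(1/\epsilon_l)$ and before leaving $\{x\in\bar D,\ |b|\le\epsilon_l\}$.

The function $\varphi$ used for (3) yields a positive $\phi$ with $A'\phi<0$ near $x'_*$, namely $1-C(\varphi-\varphi(x_*'))$. Extend $\phi$ positively, and choose a smooth $V\ge0$, vanishing near $x'_*$, with $(A'-V)\phi<0$ everywhere. Let $f\ge0$ be smooth, zero near $x_*'$, and equal to $1$ at distance at least $r/8$ from $x'_*$.

Passing to a subsequence, we may assume that the integers $N_l=\lfloor1/\epsilon_l\rfloor$ are distinct. Let $u_l$ be given by (15) for the operator $A'-V-N_l^2b^2$. The $u_l$ are uniformly bounded, and the preceding paragraph gives $u_l(x_l')\ge\epsilon_l^C$. The continuous function
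$$u=\sum_lN_l^{-1}u_l(x')\cos N_ly$$
vanishes on the boundary and satisfies $Lu=0$ near $\{x_*'\}\times\mathbf T$. Its Fourier coefficients in $y$ do not decay rapidly, uniformly near $x'_*$. So $L$ is not regular at some point of $\{x_*'\}\times\mathbf T$. ∎

### Proof of Theorem 5

The operator $\tilde L$ satisfies Hörmander's condition off $F\times\mathbf T$. If $F$ is non-trapping, Theorem 3 therefore applies.

Conversely, put $w=\cos^2(y/2)$, and suppose that $\tilde Lu=-w$ has a smooth solution vanishing on the boundary. The proof of Theorem 3 supplies the function $\phi$ required by Lemma 5. So $u$ is given by (15) for the process $(\xi,y(t))$, where
$$dy=\sin y\,dt+\sqrt2\,b(\xi)\,dB$$
and $B$ is independent of $\xi$. We use a positivity argument modelled on the moment duality between Wright–Fisher diffusions and branching processes.

Let $\mathcal P$ be the set of functions of $w\in[0,1)$ of the form $\sum a_lw^l$, with $a_l\ge0$ and $\sum a_l\le1$. It is closed under pointwise limits. The flow of $\sin y\,\partial_y$ sends $w$ to
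$$m_t(w)=\frac{e^{-2t}w}{1-(1-e^{-2t})w},$$
so it preserves $\mathcal P$. The heat semigroup in $y$ also preserves $\mathcal P$. Indeed, it is a contraction in the supremum norm, and the formula
$$\partial_y^2w^l=l(l-\tfrac12)w^{l-1}-l^2w^l$$
shows that its generator has nonnegative off-diagonal entries on monomials.

Given the path $\xi$, the equation for $y$ is the limit of alternating short steps of these two kinds. Hence $E[w(y(t))\mid\xi]$, as a function of the initial value of $w$, belongs to $\mathcal P$. It equals $m_t$ if $\xi$ stays in $F$ until time $t$.

Let $\pi_x(t)$ be the probability of the latter event. All other paths contribute nonnegative coefficients. So for $w<1$ and $k\ge1$,
$$\partial_w^ku\ge\int_0^\infty e^{-Ct}\pi_x(t)\,m_t^{(k)}(w)\,dt,\qquad C=\sup|c|.$$
Since $u$ is smooth and even in $y$, the left side stays bounded as $w\to1$, uniformly in $x$. Also $m_t^{(k)}(1)=k!\,e^{2t}(e^{2t}-1)^{k-1}$. As $\pi_x$ is nonincreasing, we conclude that
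$$\sup_x\pi_x(t)=O\big(e^{-(2k-C)t}\big)$$
for every $k$. So $F$ is non-trapping. ∎

### Proof of Theorem 6

The mechanism is the Aharonov–Bohm effect, which Christ and Fu [7] used in a related compactness problem. On $\mathbf R^3_x\times\mathbf R_y\times\mathbf R_z$, take
$$L=\sum_{j=1}^3\big(\partial_j+A_j(x)\partial_y\big)^2+b(x)^2\partial_y^2+\partial_z^2 .$$

**Construction.** Let $m$ run through the large powers of $2^{100}$. Let $Q_m\supset Q_m'$ be the cubes with center $(10/m,0,0)$ and sides $2/m$ and $1/m$. Choose a smooth $b$ equal to $\exp(-|x|^{-1/2})$ outside the $Q_m$, at least $e^{-m}$ on $Q_m$, and equal to $e^{-m}$ on $Q_m'$.

Divide $Q_m$ into cells of side $R=m^{-1.01}$. Divide each cell into $J=m^{1.02}$ boxes of side $\ell=m^{-1.35}$. At the center of each box place a disc of radius $\ell/4$. Mollify its current of integration at scale $\ell\kappa$, where $\kappa=\exp(-m^{0.8})$. This gives a $1$-form $\alpha$ which is closed outside a tube of radius $\ell\kappa$ about the rim, and has integral $\pm1$ on circles linking that tube once.

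In the $i$th box of each cell put $A=\phi_i\alpha$, and put $A=0$ outside the cubes. We choose $\phi_i\in[0,\exp(-m^{0.85})]$, which makes $A$ smooth, with the following property:

> If $m^{0.9}\le\log|\eta|\le2m$, then $\cos(\eta\phi_i)\le\frac12$ for at least $J/4$ indices $i$.

Independent uniform choices work. For an integer $\eta$ in this range, $\cos(\eta\phi_i)\le0$ has probability at least $1/3$. By Hoeffding's inequality, this happens for fewer than $J/4$ indices with probability at most $e^{-J/72}$. There are only $O(e^{2m})$ such integers, and other $\eta$ are handled by rounding.

**$L$ is hypoelliptic.** For $v\in C_c^\infty(\mathbf R^3)$ put
$$\mathcal E=\int|(\nabla+i\eta A)v|^2+\eta^2b^2|v|^2,$$
and let $t=\log|\eta|$ be large. Recall that $|\nabla|v||\le|(\nabla+i\eta A)v|$. We claim that $\|v\|^2\le Ct^{-2.02}\mathcal E$.

The region $\{b\ge e^{-t/2}\}$ is controlled by the term $\eta^2b^2$. The ball $\{|x|\le20t^{-1.1}\}$ is controlled by Hardy's inequality for $|v|$. What remains lies in cubes $Q_m$ with $t/2\le m\le t^{1.1}$.

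In each cell of such a cube, a fixed fraction of the volume is filled by linking circles, of radius comparable to $\ell$, whose holonomy satisfies $|e^{i\eta\phi_i}-1|\ge1$. On each of these circles,
$$\int|v|^2\le C\ell^2\int|(\nabla+i\eta A)v|^2.$$
Poincaré's inequality for $|v|$ then gives the same bound on the whole cell, with $R^2$ in place of $\ell^2$. Since $R^2\le Ct^{-2.02}$, the claim follows.

We also have $\|\nabla v\|\le\mathcal E^{1/2}+C|\eta|\,\|v\|$. If $\omega$ is dual to $(x,z)$, then for every $\delta>0$
$$\log^2\langle(\omega,\eta)\rangle\le2\log^2\langle\eta\rangle+\delta|\omega|^2\langle\eta\rangle^{-2}+C_\delta .$$
Taking the Fourier transform in $y$, we obtain for every $\delta>0$
$$\|\log\langle D\rangle u\|^2\le\delta\,(-Lu,u)+C_\delta\|u\|^2,\qquad u\in C_c^\infty(\mathbf R^5).$$
By Morimoto's theorem [20, Corollary 2], this estimate implies that $L$ is hypoelliptic.

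**(C) fails.** Let $G_m$ be the interior of $Q_m'$ with the closed tubes removed. Over $G_m$ all brackets of the fields vanish. So the lifted process preserves the covectors proportional to $(-A,1,0)$ while $x\in G_m$. On these covectors $\lambda^{(k)}\le\epsilon:=e^{-2m}$ for every $k$.

Multiply a standard bump function on $Q_m'$ by logarithmic cutoffs between the distances $2\ell\kappa$ and $\ell\sqrt\kappa$ from the rims. This test function shows that the first Dirichlet eigenvalue of $G_m$ is at most
$$C\big(m^2+\ell^{-2}/\log(1/\kappa)\big)=C(m^2+m^{1.9}).$$
The $x$-process is a Brownian motion. From a suitable point it therefore stays in $G_m$ until time $1/m$ with probability at least $e^{-Cm}$. Independently, $z$ moves by $r$ in that time with probability at least $e^{-Cm}$. Hence $p_r(\Sigma_\epsilon)\ge\epsilon^C$ along this sequence, for small $r$, and (C) fails. ∎

**Remark.** The example shows that Theorem 1 does not contain Morimoto's criterion. Nor is it contained in that criterion, since Theorem 4(i) covers Fediĭ's operators with arbitrarily flat coefficients. We have not decided whether (C) is necessary in dimensions three and four. Theorem 5 shows that non-trapping is optimal as a hypothesis on the set; it does not assert that every individual operator with a trapping set is irregular.
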